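\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\disc}{disc}

\title[Motivic invariants at infinity of families of plane curves]{Newton triviality and motivic invariants at infinity\\ of families of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

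\begin{document}

\begin{abstract}
Cassou-Nogu\`es and Raibaut proved that the topological, Newton and motivic bifurcation sets of a complex polynomial $f$ in two variables with isolated singularities are equal. In this article we extend this equality from the pencil $f=s$ to algebraic families of affine plane curves with any number of parameters and no condition on the degree. For a family of reduced curves, singular or not, we show that three properties are equivalent at a point of the base: the motivic nearby cycles at infinity vanish; the family is topologically trivial at infinity; a holomorphic family of polynomial automorphisms makes the degree and the contact orders of the Newton--Puiseux roots constant. We exclude only the families whose general member is a disjoint union of curves homeomorphic to $\C$, and this exclusion is necessary. In contrast with pencils, the Euler characteristic of the motive does not suffice.
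\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $f$ be a polynomial in $\C[x,y]$ and let $a$ be a complex number. Building on work of Denef--Loeser \cite{DL}, Bittner \cite{Bit} and Guibert--Loeser--Merle \cite{GLM}, Raibaut \cite{Ra} attached to $f$ and $a$ a motive $S^\infty_{f,a}$, the \emph{motivic nearby cycles at infinity}. The values where this motive is not zero form, together with the critical values, the \emph{motivic bifurcation set}. Fantini and Raibaut \cite{FR} deduced from the theorem of H\`a and L\^e \cite{HL} that this set contains the topological bifurcation set. Cassou-Nogu\`es and Raibaut \cite{CR} then computed the motive along the Newton algorithm at infinity and proved, for $f$ with isolated singularities, that
\[
\B_f^{\rm top}=\B_f^{\rm Newton}=\B_f^{\rm mot}.
\]

The curves $f=s$ form a very special family. Only the constant term moves, so the degree is constant, and neither a component nor a singular point of the curve can go to infinity. In this article we consider an arbitrary family $C_s=\{F(x,y,s)=0\}$ of reduced curves over a smooth base, where all these phenomena occur. We assume only that the general curve is not a disjoint union of curves homeomorphic to $\C$.

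More precisely, our main result, Theorem \ref{main}, states that the following conditions are equivalent at every point $a$ where the curve is reduced:
\begin{itemize}
\item the motivic nearby cycles at infinity vanish along one general curve of the base through $a$, or along all curves through $a$;
\item the family is topologically trivial at infinity near $a$;
\item the family is \emph{Newton trivial} at $a$: after a holomorphic family of polynomial automorphisms of $\C^2$, its degree is constant and its Newton--Puiseux roots at infinity are holomorphic in $s$, with constant contact orders;
\item two integers given by the Newton algorithm at infinity are the same for $C_a$ as for the general curve.
\end{itemize}
When the general curve is smooth we obtain, in Theorem \ref{sets},
\[
\B_F^{\rm top}=\B_F^{\rm Newton}=\B_F^{\rm mot},
\]
and outside this set even the pairs $(\C^2,C_s)$ form a locally trivial family. This applies to every pencil, with or without isolated singularities. Example \ref{ex:sharp} shows that Theorem \ref{main} fails for each nonempty curve that we exclude. Example \ref{ex:euler} has a bifurcation point with motive $\LL-1$, so the Euler characteristic, which is decisive for pencils, no longer detects bifurcation.

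For families of constant degree, the link between numerical invariants and equisingularity at infinity is classical (see \cite{HL,Bo1,BT}). The difficulty is to produce the automorphisms when the degree jumps. The closest earlier result is that of Bodin \cite{Bo2}, who makes the degree constant in a family of Newton non-degenerate polynomials whose generic fibres have constant Euler characteristic. Here there is no non-degeneracy condition, and the hypothesis concerns the single curve $F_s=0$, which may be an atypical, singular or reducible fibre of $F_s$. For polynomial maps $\C^{n+1}\to\C^n$, Joi\c{t}a and Tib\u{a}r \cite{JT} characterized local triviality over regular values by the constancy of the Euler characteristic together with the absence of components vanishing at infinity. For the families considered here, the motive detects such components.

Finally, the automorphisms come from non-archimedean geometry. Over the field of Puiseux series, we shrink a large polydisc, in which a face of the Newton polygon of $F$ is visible, down to the unit polydisc. The theorem of Lin and Zaidenberg \cite{LZ} provides at each stage a torus action along which to shrink. Comparing two models of the plane by such steps is in the spirit of Sathaye \cite{Sa} (see also \cite{KKP}).

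\section{Newton algorithm at infinity in families}

A \emph{variable} is a member of a coordinate system of the polynomial ring in two indeterminates. A \emph{line} is the zero set of a variable, and lines are \emph{parallel} if they are fibres of one variable. A \emph{cuspidal curve} is a curve given in some coordinates by $v^p=u^q$, with $p,q\ge2$ coprime. Squarefree polynomials are nonzero.

\subsection{Families of plane curves}

For a reduced curve $C$, we write $\chi(C)$ for its Euler characteristic, $\mu(C)$ for the sum of its Milnor numbers and $r(C)$ for the number of its places at infinity, also called punctures.

\begin{defn}[Family, general point, test curve]
Let $\Lambda$ be a smooth irreducible complex affine variety. A \emph{family of plane curves} is an element $F$ of $\OO(\Lambda)[x,y]$ such that $F_s$ is squarefree on a dense open subset of $\Lambda$. We denote its zero set by $\CC\to\Lambda$ and the fibres by $C_s$. We fix a dense Zariski open set on which $F_s$ is squarefree and the homeomorphism type of $C_s$, $\mu(C_s)$ and $r(C_s)$ are constant. Its points are called \emph{general}.

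A \emph{test curve} at $a\in\Lambda$ is a morphism $\tau:(T,0)\to(\Lambda,a)$ from a smooth pointed affine curve, which we shrink freely around $0$. It is \emph{general} if the points of $\tau(T\setminus\{0\})$ are general. The family is \emph{exceptional} if its general fibre is a disjoint union, possibly empty, of curves homeomorphic to $\C$.
\end{defn}

We use the following theorem in the form recalled in \cite[\S1.1]{AZ}.

\begin{thm}[Abhyankar--Moh \cite{AM}, Suzuki \cite{Su}, Lin--Zaidenberg \cite{LZ}]\label{LZ}
Let $C\subset\C^2$ be a reduced curve whose connected components are simply connected. In suitable coordinates, $C$ is defined by a polynomial $Q(u)$, by a polynomial $vQ(u)$, or by a polynomial which is homogeneous for positive weights. In particular, a disjoint union of curves homeomorphic to $\C$ is a union of parallel lines or a cuspidal curve.
\end{thm}

From now on, $a$ denotes a point of $\Lambda$ such that $F_a$ is squarefree.

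\begin{notation}[Large balls]
A closed ball $\Omega\subset\C^2$ centred at the origin is \emph{large} if $C_a$ is smooth and transverse to the spheres along $\partial\Omega$ and beyond. We put $M_s=C_s\setminus\Omega$. For $s$ near $a$, the curve $C_s$ meets $\partial\Omega$ transversally in $r(C_a)$ circles. If moreover $F_s$ is squarefree, then
\begin{equation}\label{eq:chimu}
(\chi-\mu)(C_s)-(\chi-\mu)(C_a)=\chi(M_s)-\mu(M_s).
\end{equation}
Indeed, $(\chi-\mu)(C_s\cap\Omega)$ is the Euler characteristic of a smoothing $\{F_s=\varepsilon\}\cap\Omega$, which does not depend on $s$.
\end{notation}

\begin{defn}[Topological triviality at infinity]
The family is \emph{topologically trivial at infinity} at $a$ if, for every large ball, the curves $M_s$ form a topologically trivial fibration over some neighbourhood of $a$.
\end{defn}

\subsection{Newton triviality}

By \emph{holomorphic coordinates} at $a$ we mean a coordinate system of $\OO^{\rm an}_{\Lambda,a}[x,y]$, that is, a germ of a holomorphic family of polynomial automorphisms.

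\begin{defn}[Newton triviality]\label{def:newton}
The family is \emph{Newton trivial} at $a$ if, in suitable holomorphic coordinates and up to a unit of $\OO^{\rm an}_{\Lambda,a}$,
\[
F=\prod_{j=1}^d(y-y_j),\qquad y_j=\sum_{m\le N}c_{j,m}(s)\,x^{m/N}.
\]
Here the series must define holomorphic functions of $(x^{1/N},s)$ for $|x|>R$ and $s$ in a neighbourhood $U$ of $a$, and the leading coefficient of $y_j-y_l$ must be nonzero at $a$ for all $j\ne l$.
\end{defn}

\begin{rem}\label{rem:algo}
The $y_j$ are the roots produced by the Newton algorithm at infinity, and their contact orders $\deg_x(y_j-y_l)$ record the faces at which the algorithm separates them. Thus all nearby $F_s$ have degree $d$, and the algorithm separates their roots in the same way. For a single squarefree polynomial, monic of degree $d$ in $y$, the algorithm also gives our two invariants. The integer $r$ is the number of conjugacy classes of roots, and $\chi-\mu=d-\sum_{j\ne l}\deg_x(y_j-y_l)$ by the Riemann--Hurwitz formula for a smoothing.
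\end{rem}

\begin{prop}[Topology of a Newton trivial family]\label{newtontop}
If $F$ is Newton trivial at $a$, it is topologically trivial at infinity at $a$, and $M_s$ is smooth for all $s$ near $a$. If moreover $C_a$ is smooth, the pairs $(\C^2,C_s)$ form a $C^\infty$-trivial family near $a$.
\end{prop}

\begin{proof}
We use the coordinates of Definition \ref{def:newton}. After enlarging $R$ and shrinking $U$, the set $\CC\cap\{|x|>R\}$ is an unramified covering of $\{|x|>R\}\times U$. Adding the points over $x=\infty$ makes $\CC$ proper over $U$. The added points form disjoint sections, along which the projection is a submersion. For $s$ near $a$, the singular points of $C_s$ are therefore close to those of $C_a$. The first assertion follows from Ehresmann's theorem for manifolds with boundary and marked sections.

Suppose that $C_a$ is smooth, and identify $U$ with a small ball. By a partition of unity, we lift each real coordinate vector field of $U$ to a field on $\C^2\times U$ tangent to $\CC$. We can arrange that the lift has no $x$-component for $|x|\ge R+1$, and that its $\C^2$-component has support proper over $\C_x\times U$. No trajectory goes to infinity in $\C^2$, so the flows trivialize the pair.
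\end{proof}

\subsection{Weighted degrees and singular faces}

\begin{defn}[Weighted degree, adapted coordinates, singular face]
Let $k$ be a field of characteristic zero. A \emph{weighted degree} $\delta$ on $k[x,y]$ is the degree function obtained by giving coprime positive integer weights $w_1\le w_2$ to a coordinate system $(u,v)$. A coordinate system is \emph{adapted} if its members have degrees $w_1$ and $w_2$. The leading form $H^+$ of a polynomial $H$ is a face polynomial of its Newton polygon at infinity in $(u,v)$. We say that $H$ has a \emph{singular face} for $\delta$ if the reduced curve $H^+=0$ is singular over $\bar k$.
\end{defn}

Put $V_j=\{h:\delta(h)\le w_j\}$. The Jacobian of a pair in $V_1\times V_2$ is a constant, and the adapted systems are the pairs for which this constant is not zero. They are the affine transforms of $(u,v)$ if $w_1=w_2$. Otherwise they are the systems
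\begin{equation}\label{eq:adapted}
(\alpha u+\alpha',\ \beta v+Q(u)),\qquad \alpha\beta\ne0,\quad \deg Q\le w_2/w_1.
\end{equation}
They all define $\delta$. Over $\bar k$, a form of positive degree has smooth reduced zero set exactly when it is a power of a form of degree $w_1$ or $w_2$. So, among the polynomials with $\delta\le d$, those with $\delta=d$ and a singular face form a Zariski open cone.

We shall use Rentschler's theorem \cite{Re}: the kernel of a nonzero locally nilpotent derivation of $\C[x,y]$ is generated by a variable. If $h$ is a variable, then $\Jac(h,\cdot)$ is locally nilpotent, and so is its leading part $\Jac(h^+,\cdot)$. Hence \emph{a polynomial in a variable has no singular face}. The converse also holds.

\begin{lem}[Existence of a singular face]\label{face}
If $H\in k[x,y]$ is not a polynomial in a variable, it has a singular face for some weighted degree on $k[x,y]$.
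\end{lem}

\begin{proof}
Choose coordinates minimizing $m+n$, where $m=\deg_uH$ and $n=\deg_vH$. Both integers are positive. If no face is singular, every vertex exposed by positive weights lies on an axis. There is then an edge from $(m,0)$ to $(0,n)$. Up to exchanging $u$ and $v$, its polynomial is $c(v-c'u^q)^n$, and $c'$ lies in $k$. Replacing $v$ by $v-c'u^q$ lowers $m$ and preserves $n$, a contradiction.
\end{proof}

\begin{lem}[Countability]\label{countable}
A polynomial $H\in\C[x,y]$ has a singular face for at most countably many weighted degrees.
\end{lem}

\begin{proof}
Let $\delta$ be one of them. An irreducible factor $g$ of $H^+$ defines a point at infinity of the curve $H=0$ in the weighted projective plane. Choose a place $\gamma_g$ of the curve at this point. There is a rational number $\lambda_g>0$ such that the pole order of any polynomial $h$ satisfies $\deg_{\gamma_g}h\le\lambda_g\delta(h)$, with equality unless $g$ divides $h^+$. If $h$ is a variable, the reduced curve $h^+=0$ is smooth, so some $g$ does not divide $h^+$. Hence $\delta(h)=\max_g\lambda_g^{-1}\deg_{\gamma_g}h$.

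This leaves countably many possibilities for the restriction of $\delta$ to variables. The restriction determines $\delta$. Indeed, if $\delta'$ agrees with $\delta$ on $u$ and $v$, then $\delta'\le\delta$, and we conclude by symmetry.
\end{proof}

\begin{lem}[Linearization]\label{linear}
Let $H\in\C[x,y]$ have a singular face for $\delta$. Suppose that $H$ is homogeneous, in some coordinates, for weights in $\mathbb N^2\setminus\{0\}$, and let $\xi$ be the corresponding Euler vector field. Then some adapted system $(u,v)$ consists of eigenvectors of $\xi$. If the reduced curve $H=0$ is cuspidal, then $2\le w_1<w_2$ and $H=c(v^{w_1}-c'u^{w_2})^e$ with $cc'\neq0$.
\end{lem}

\begin{proof}
Suppose that the leading part $\xi^+$ of $\xi$ has positive degree. It is locally nilpotent because $\xi$ is locally finite, and it kills $H^+$ because $\xi H\in\C H$. By Rentschler's theorem $H^+$ is a polynomial in a variable, which is false. So $\xi$ preserves the filtration defined by $\delta$. As $\xi$ is diagonalizable, we can choose eigenvectors spanning a complement of $\C$ in $V_1$ and, if $w_1<w_2$, a complement of $V_2\cap\C[V_1]$ in $V_2$.

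In the cuspidal case, $H$ is then a constant times a power of a binomial $v^p-c'u^q$ with $p,q\ge2$ coprime. Its face is singular only if $(w_1,w_2)=(p,q)$.
\end{proof}

\section{Motivic nearby cycles at infinity of a family}

\subsection{Definition and realizations}

Let $\mathcal M^{\hat\mu}_\C$ be the Grothendieck ring of complex varieties with a good action of the roots of unity, localized at the class $\LL$ of the affine line. For a function $s$ on a variety $X$, with zero set $X_0$, let $\mathcal S_s:\mathcal M_X\to\mathcal M_{X_0}^{\hat\mu}$ be the nearby cycles morphism of \cite{Bit} and \cite[Theorem 3.9]{GLM}. It is $\mathcal M_\C$-linear and commutes with proper direct images and with restriction to open sets.

\begin{defn}[Motivic nearby cycles at infinity]
Let $\tau$ be a test curve, $s$ a local parameter of $T$ at $0$, and $\CC_T$ the pull-back of $\CC$. Let $X$ be a variety proper over $T$ containing $\CC_T$ as a dense open set. We denote by $S^\infty_{F,\tau}\in\mathcal M_\C^{\hat\mu}$ the direct image on a point of the restriction of $\mathcal S_s([\CC_T\to X])$ to $X_0\setminus\CC_T$.
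\end{defn}

This motive does not depend on $X$, by compatibility with proper direct images. For $F=f-s$ and $\tau$ the identity at $a$, it is the motive $S^\infty_{f,a}$ of \cite{Ra,CR}.

Forgetting the action, every motive has a Hodge--Deligne polynomial in $\mathsf u,\mathsf v$. We denote by $\chi$ its value at $(1,1)$, and by $\nu$ its coefficient of $\mathsf{uv}$ minus its constant coefficient. Thus $\nu(1)=-1$ and $\nu(\LL)=1$, and for a smooth curve $\nu$ is the number of punctures. For a reduced curve $M$ we put $\beta(M)=\sum_{p\in M}(b_p-1)$, where $b_p$ is the number of branches at $p$.

\begin{prop}[Two realizations]\label{real}
Let $\tau$ be a general test curve at $a$. In any holomorphic coordinates, for a large ball and for $s\ne0$ near $0$ in $T$,
\[
\chi(S^\infty_{F,\tau})=\chi(M_s),\qquad \nu(S^\infty_{F,\tau})=r(C_s)+\beta(M_s)-r(C_a).
\]
\end{prop}

\begin{proof}
Let $W$ be the open set where $\CC_T\to T$ is smooth. Its complement is quasi-finite over $T$. It contributes to $S^\infty_{F,\tau}$ the class of a set of $m$ points, where $m$ is the number of singular points of $M_s$.

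Take a resolution $Z\to X$, isomorphic over $W$, such that $Z_0\cup(Z\setminus W)$ is a simple normal crossing divisor, and let $H$ be its horizontal part. We may assume that the preimage of $X_0\setminus\CC_T$ is a union of components $E_i$ of $Z_0$, with multiplicities $N_i$. By \cite[Proposition 3.8]{GLM}, the contribution of $W$ is
\[
\sum_i[\widetilde E_i^\circ]+(1-\LL)\sum_p[\widetilde p\,].
\]
Here $E_i^\circ$ is $E_i$ minus $H$ and the other components of $Z_0$, and $\widetilde E^\circ_i$ is its usual cyclic covering of degree $N_i$. The point $p$ runs over the double points of $Z_0$ on $\bigcup E_i$, and the cardinality of $\widetilde p$ is the greatest common divisor of the two multiplicities at $p$.

The Euler characteristic of this sum is $\sum N_i\chi(E_i^\circ)$, which equals $\chi(M_s)-m$ by A'Campo's formula \cite{AC}. This proves the first equality.

The curve $\widetilde E_i^\circ$ has $|\widetilde p\,|$ punctures over $p$, and $N_i$ punctures over each point of $E_i\cap H$. So a double point lying on two of the $E_i$ contributes $0$ to $\nu$. Each of the $r(C_a)$ double points on the closure of $C_a$ contributes $1-2=-1$. The points of $H$ contribute $\sum N_i(E_i\cdot H)$. This is the number of points of $H_s$ lying outside the ball, namely $r(C_s)+\beta(M_s)+m$. Adding $\nu(m)=-m$ gives the second equality.
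\end{proof}

\subsection{Stable ends}

\begin{defn}[Simple ends, stable ends]
We say that $M_s$ is \emph{simple} if each of its connected components is homeomorphic to a punctured disc, with one puncture of $C_s$ and one boundary circle on $\partial\Omega$. Unibranch singular points are allowed. The family has \emph{stable ends} at $a$ if, in all holomorphic coordinates and for every large ball, $M_s$ is simple for general $s$ near $a$.
\end{defn}

\begin{lem}\label{ends}
Let $F$ be non-exceptional and let $s$ be general and near $a$. If $\chi(M_s)=0$ and $r(C_s)+\beta(M_s)=r(C_a)$, then $M_s$ is simple.
\end{lem}

\begin{proof}
Let the normalization of $M_s$ have $c$ components and total genus $g$. By the maximum principle each component has a puncture, so $c\le r(C_s)$. We have
\begin{equation}\label{eq:M}
\chi(M_s)=2c-2g-r(C_a)-r(C_s)-\beta(M_s).
\end{equation}
The hypotheses give $c-r(C_s)=g+\beta(M_s)$. Hence $g=\beta(M_s)=0$ and $c=r(C_s)=r(C_a)$. So $M_s$ consists of $r(C_a)$ planar surfaces with one puncture each. As there are $r(C_a)$ boundary circles, it remains to see that every component has one.

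A component without boundary is a connected component of $C_s$, homeomorphic to $\C$ and disjoint from $\Omega$. Let $h$ be its equation. Then $h$ has a logarithm on $\Omega$, so its winding number along each boundary circle is zero. On every other component of $M_s$ it has no zero, so it has neither a zero nor a pole at the unique puncture. Thus $h$ is constant on each irreducible component of $C_s$.

Since $F$ is not exceptional, Theorem \ref{LZ} leaves one case: $h=v^p-u^q$ is cuspidal, and $C_s$ contains a fibre $Y=\{h=b\}$ with $b\ne0$. The map $(\lambda^pu,\lambda^qv)$, with $\lambda=(b/h)^{1/pq}$, sends $\Omega$ to $Y$. For a suitable root, it is the identity on a given component of $Y\cap\Omega$. So each such component is null-homotopic in $Y$. It is therefore planar, and its boundary circles separate $Y$. As $Y\setminus\Omega$ is planar too, $Y$ has genus zero. But its genus is $(p-1)(q-1)/2>0$.
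\end{proof}

\begin{cor}\label{stable}
A non-exceptional family has stable ends at $a$ in each of the following cases:
\begin{enumerate}
\item $\Lambda$ is a curve and $\chi(S^\infty_{F,\rm id})=\nu(S^\infty_{F,\rm id})=0$;
\item $\chi-\mu$ and $r$ take their general values on $C_a$.
\end{enumerate}
\end{cor}

\begin{proof}
In the first case we apply Proposition \ref{real} and Lemma \ref{ends}. In the second, \eqref{eq:chimu} gives $\chi(M_s)=\mu(M_s)\ge0$, while \eqref{eq:M} gives $\chi(M_s)\le-\beta(M_s)$. So Lemma \ref{ends} applies again.
\end{proof}

\subsection{Compactification}

\begin{prop}\label{compact}
Let $\CC$ be a family over a pointed curve $(T,0)$, with $F_0$ squarefree, such that $M_s$ is simple for $s\neq0$ near $0$. After a finite base change, there are a finite bijective morphism $\CC'\to\CC$, isomorphic over a neighbourhood of $C_0$, and a projective $T$-scheme $X\supset\CC'$ with the following property: $X\setminus\CC'$ is a union of disjoint sections along which $X\to T$ is smooth.

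If the curves $M_s$ are smooth, no base change is needed, $\CC'=\CC$, and $S^\infty_{F,\rm id}=0$.
\end{prop}

\begin{proof}
If the $M_s$ are smooth, put $\CC'=\CC$. Otherwise, make the singular points of the generic fibre rational by a base change. Those which go to infinity at $0$ then form a closed subset disjoint from $C_0$, and we let $\CC'$ be the normalization of $\CC$ along it. The morphism $\CC'\to\CC$ is bijective because these points are unibranch. After shrinking $T$, the surface $\CC'$ is Gorenstein, its singular locus is finite over $T$, and $\chi-\mu$ and $r$ are constant on its fibres.

Let $X$ be a projective compactification over $T$, nonsingular along $X\setminus\CC'$. Write $X_0=Y+E$, where $Y$ is the closure of $C_0$. By Milnor's formula, the completion $\widehat C$ of a curve $C$ which is smooth at infinity satisfies $2\chi(\OO_{\widehat C})=(\chi-\mu+r)(C)$. Hence $\chi(\OO_Y)\le\chi(\OO_{X_s})=\chi(\OO_{X_0})$, with equality only if $Y$ is smooth at infinity. Adjunction gives
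\[
K_X\cdot E=2\chi(\OO_Y)-2\chi(\OO_{X_0})-Y\cdot E\le-Y\cdot E.
\]
Every connected component of $X_0$ meets $Y$, because every connected component of $C_s$ meets $\Omega$. So if $E\ne0$, then $K_X\cdot E<0$. The components of $E$ have negative self-intersection, so one of them is a $(-1)$-curve, which we contract. Repeating this, we reach $E=0$, and then $X_0=Y$ is smooth at infinity.

The complement of the affine open set $\CC'$ is a horizontal curve of degree $r(C_0)$ over $T$, with $r(C_0)$ distinct points over $0$. It is therefore \'etale over $0$. It splits into disjoint sections over the completion of $T$ at $0$, which is the sense in which we use the word sections. Finally, if $\CC'=\CC$, then near the boundary the motive $\mathcal S_s([\CC\to X])$ is the class of $C_0$, by \cite[Proposition 3.8]{GLM}. Its restriction to $X_0\setminus\CC$ is zero.
\end{proof}

\section{Motivic invariants at infinity and Newton triviality}

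\subsection{Equalities of bifurcation sets}

\begin{thm}[Triviality at infinity]\label{main}
Let $F$ be a non-exceptional family of plane curves over $\Lambda$, and let $a$ be a point where $F_a$ is squarefree. The following are equivalent.
\begin{enumerate}
\item $F$ is Newton trivial at $a$.
\item $F$ is topologically trivial at infinity at $a$.
\item $S^\infty_{F,\tau}=0$ for every test curve $\tau$ at $a$.
\item $S^\infty_{F,\tau}=0$ for one general test curve $\tau$ at $a$.
\item $\chi-\mu$ and $r$ take the same values on $C_a$ as on the general fibre.
\end{enumerate}
\end{thm}

The main step is the following proposition, proved in subsection \ref{sec:straight}.

\begin{prop}[Straightening]\label{straight}
A non-exceptional family with stable ends at $a$ is Newton trivial at $a$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{newtontop} and \eqref{eq:chimu}, (1) implies (2) and (5). Together with Proposition \ref{compact}, it implies (3). Clearly (3) implies (4). By Corollary \ref{stable} and Proposition \ref{straight}, (5) implies (1).

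Now assume (2) or (4). Then $\chi$ and $\nu$ vanish on $S^\infty_{F,\tau}$ for some general test curve. Under (2), this follows from Proposition \ref{real}: the curve $M_s$ is a union of $r(C_a)$ annuli, so $\chi(M_s)=\beta(M_s)=0$, and counting ends gives $r(C_s)=r(C_a)$. By Corollary \ref{stable} and Proposition \ref{straight}, the pull-back of $F$ to $T$ is Newton trivial. It therefore satisfies (5). As $\tau$ is general, so does $F$.
\end{proof}

\begin{defn}[Bifurcation sets]
Let $F$ have smooth general fibre, and let $\disc F$ be the set of $a$ such that $F_a$ and its two partial derivatives have a common zero. The sets $\B_F^{\rm top}$, $\B_F^{\rm Newton}$ and $\B_F^{\rm mot}$ are obtained by adding to $\disc F$, respectively, the points near which $\CC\to\Lambda$ is not a topologically trivial fibration, the points where $F$ is not Newton trivial, and the points where $S^\infty_{F,\tau}\neq0$ for some test curve.
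\end{defn}

\begin{thm}[Equality of the bifurcation sets]\label{sets}
Let $F$ be a family of plane curves whose general fibre $C_{\rm gen}$ is smooth and is not a union of parallel lines. Then
\[
\B_F^{\rm top}=\B_F^{\rm Newton}=\B_F^{\rm mot}=\disc F\cup\{a:\ (\chi,r)(C_a)\ne(\chi,r)(C_{\rm gen})\}.
\]
Outside this set, the pairs $(\C^2,C_s)$ form a $C^\infty$-locally trivial family. The same conclusions hold for $F=f-s$, for every nonconstant $f\in\C[x,y]$.
\end{thm}

\begin{proof}
The last three sets are equal by Theorem \ref{main}. The fourth is contained in $\B_F^{\rm top}$, since $\chi$ and $r$ are topological invariants. Proposition \ref{newtontop} gives the inclusion $\B_F^{\rm top}\subset\B_F^{\rm Newton}$ and the triviality of the pairs. If the general fibre of $f$ is a union of parallel lines, then $f=Q(y)$ in suitable coordinates. In that case $f-s$ is Newton trivial at every regular value, and all four sets equal $\disc F$ by Propositions \ref{newtontop} and \ref{compact}.
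\end{proof}

\begin{rem}
For a pencil with isolated singularities, our Newton bifurcation set is that of \cite{CR}, since both equal $\B_f^{\rm top}$. In general, Remark \ref{rem:algo} decides whether a point outside $\disc F$ is a bifurcation point: one runs the Newton algorithm at infinity on $F_a$ and on the generic member of the family.
\end{rem}

\subsection{Examples}

If $C_0$ is smooth and the family is a product with fibre $Y$ over $T\setminus\{0\}$, then $S^\infty_{F,\rm id}=[Y]-[C_0]$ by linearity of $\mathcal S_s$. This gives the motives below.

\begin{example}[The Euler characteristic does not suffice]\label{ex:euler}
Let $F=(1-sx)((1-sx)y-1)$. The curve $C_0$ is a line, and $C_s\simeq\C\sqcup\C^*$ for $s\ne0$. All fibres are smooth with Euler characteristic $1$, yet $0$ is a bifurcation point. Its motive is $\LL-1$. So the reduction modulo $\LL-1$, which defines the Serre bifurcation set of \cite{FR}, does not detect it either.
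\end{example}

\begin{example}[Exceptional families]\label{ex:sharp}
Theorem \ref{main} fails for every nonempty general fibre that we have excluded.
\begin{itemize}
\item For $n\ge2$ parallel lines, put $u=x^n+sy$ and $F=(u-1)\prod_{j=1}^{n-1}(1-jsu)$. This is a variant of the main example of \cite{JT}. The motive at $0$ is $n\LL-n\LL=0$, but $n-1$ lines go to infinity. So $\B_F^{\rm mot}\ne\B_F^{\rm top}$.
\item For a cuspidal curve, put $F=((1+sy)^p-(1+sx)^q)/s$. Then $C_0$ is a line and the motive is $\LL-\LL=0$, but (5) fails.
\item For one line, put $F=x+s_1x^2+s_2y$. Condition (5) holds at the origin, but (2) fails along $s_2=0$.
\end{itemize}
\end{example}

\begin{example}[A jump of the degree]
Put $h=sx+y^2$, $u=x-2yh-sh^2$, $v=y+sh$ and $F=u^3+v^3-1$. The degree drops from $12$ to $9$ at $s=0$, and $F$ is Newton trivial in the coordinates $(u,v)$. This is Nagata's automorphism, which is not a product of affine and triangular automorphisms over $\C\{s\}$ \cite{Na}. Our proof does not attempt to lower the degree by such elementary steps over the base.
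\end{example}

\subsection{Proof of Proposition \ref{straight}}\label{sec:straight}

Let $\K=\bigcup_N\C((s^{1/N}))$, with absolute value $|\cdot|$, valuation ring $\OO$ and maximal ideal $\m$. A bar denotes reduction modulo $\m$. Every series below has its coefficients in a single field $\C((s^{1/N}))$. Put $P_0=\OO^2$ and $A=\{t\in\K:|t|>1\}$. The following statement is proved in section \ref{sec:poly}.

\begin{thm}[Reduction of a singular face]\label{reduction}
Let $F\in\OO[x,y]$, with zero set $C\subset\K^2$. Assume that:
\begin{itemize}
\item $F$ and $\bar F$ are squarefree, $C$ is not a cuspidal curve, and $C$ is unibranch at every point outside $P_0$;
\item there are $\gamma_1,\dots,\gamma_r\in\OO[[1/t]][t]^2$ which define a bijection from the disjoint union of $r$ copies of $A$ onto $C\setminus P_0$.
\end{itemize}
Let $\delta$ be a weighted degree on $\K[x,y]$ for which $F$ has a singular face. Then there is an adapted system $(u,v)$ with $\OO[u,v]=\OO[x,y]$. For the weighted degree defined by $(\bar u,\bar v)$, the polynomial $\bar F$ has degree $\delta(F)$ and a singular face.
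\end{thm}

Let $F$ be non-exceptional, with stable ends at $a$.

\subsubsection{Making a weighted degree constant}
By Lemma \ref{face}, $F$ has a singular face for a weighted degree $\delta$ over $\C(\Lambda)$. These data specialize on a dense open set $\Lambda'$ of general points. The flags $V_1(s)\subset V_2(s)$ define a morphism from $\Lambda'$ to a flag variety of a finite dimensional space of polynomials. Let $\widehat\Lambda\to\Lambda$ be the closure of its graph.

Every point of $\widehat\Lambda$ over $a$ is the limit of these flags along a test curve with $T\setminus\{0\}$ mapped into $\Lambda'$. Apply Proposition \ref{compact} to this curve, and let $1/t$ be a local equation of the $i$-th section. The expansions of $x$ and $y$ give an element $\gamma_i$ of $\C[[s,1/t]][t]^2$. The points of $C\setminus P_0$ correspond to the $\K$-points of $\CC'$ whose specialization lies on one of the sections. On each section they are parametrized by $0<|1/t|<1$. So the hypotheses of Theorem \ref{reduction} hold.

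For the system $(u,v)$ given by that theorem, the monomials of degree at most $w_j$ form a basis of $V_j\cap\OO[x,y]$. The limit flag is thus the flag of a weighted degree on $\C[x,y]$ for which $F_a$ has degree $\delta(F)$ and a singular face. By Lemma \ref{countable}, the fibre of $\widehat\Lambda$ over $a$ is countable, hence finite. By Zariski's main theorem, $V_1$ and $V_2$ extend to vector bundles near $a$.

Choose local sections $u$ and $v$ of these bundles whose values at $a$ form an adapted system. Their Jacobian does not depend on $(x,y)$ and is a unit at $a$. So $(u,v)$ is an adapted system over $\C(\Lambda)$. Its inverse has coefficients in $\OO_{\Lambda,a}$, because after a translation the formal inverse does. We rename these coordinates $(x,y)$. Now $F$ and $F_a$ have the same degree for the weights $(w_1,w_2)$.

\subsubsection{Simultaneous Puiseux expansions}\label{puiseux}
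Put $\omega=w_2/w_1\ge1$. Choose $\kappa>0$ such that all zeros of $F_a^+$ with $x\ne0$ satisfy $|y|<\kappa|x|^\omega$, and let $\Sigma=\{|y|=\kappa|x|^\omega\}$. For $s$ in a small ball $U$ around $a$, the form $F_s^+$ has no zero on $\Sigma\setminus\{0\}$, and $F_s$ has no zero on $\Sigma$ outside a fixed large ball $\Omega$.

Shrink $U$, and let $s\in U$ be general or equal to $a$. Each component of the simple curve $M_s$ lies on one side of $\Sigma$, determined by its boundary circle. We call it \emph{horizontal} if $|y|<\kappa|x|^\omega$ on it, and \emph{vertical} otherwise. On a horizontal component $x$ has no zero, so its pole order $n_i\geq1$ at the puncture is a winding number along the boundary circle. It is therefore independent of $s$. The same holds for the pole order $n_i$ of $y$ on a vertical component.

Let $R$ exceed the radius of $\Omega$. For $|x|>R$, the roots of $F$ with $|y|<\kappa|x|^\omega$ are those of a monic polynomial $W$ in $y$, with coefficients holomorphic in $(x,s)$. Normalize a horizontal component and fill in its puncture. On the resulting disc, $1/x$ is holomorphic with a single zero. By the maximum principle, $\{|1/x|<1/R\}$ is a disc, on which $1/x$ is proper of degree $n_i$. This map is totally ramified at the puncture, hence unramified elsewhere by the Riemann--Hurwitz formula. As the normalization is bijective, $W$ has simple roots.

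By Hurwitz's theorem applied to the discriminant, $W$ has simple roots for all $s$ near $a$. So its roots are Laurent series $y_j$ in some $x^{1/N}$, of degree at most $\omega$ in $x$, with coefficients holomorphic in $s$. Their differences vanish nowhere. Hence $\deg_x(y_j-y_l)$ is given by a winding number and is independent of $s$.

\subsubsection{Making the degree constant}
Write $\deg^*=\max(1,\deg_x)$, and let $\sigma$ generate the monodromy of $x^{1/N}$. The number $\lambda_j=\deg^*(y_j-\sigma y_j)$ is independent of $s$. It is the maximum of $1$ and the non-integral exponents of $y_j$. Number the roots so that $\lambda_1$ is minimal, and let $Q(x,s)$ be the sum of the terms of $y_1$ with exponent in $\mathbb N$. (If there is no horizontal component, take $Q=0$.) For every $s$ we have $\deg^*(y_1-Q)=\lambda_1$ and $\deg^*(y_j-Q)\ge\lambda_j\ge\lambda_1$. Therefore
\[
\deg^*(y_j-Q)=\max\bigl(\lambda_1,\deg_x(y_j-y_1)\bigr),
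\]
which is independent of $s$.

The coefficient of $x^\omega$ in $y_1$ is a root of $F_s^+(1,\cdot)$ of modulus at most $\kappa$, hence less than $\kappa$. So at the puncture of a vertical component, $y-Q$ has pole order $n_i$, while $x$ has pole order at most $n_i$. The degree of a reduced curve is the sum over its punctures of the larger of the pole orders of the two coordinates. In the coordinates $(x,y-Q)$ we obtain
\[
\deg F_s=\sum_j\deg^*(y_j-Q)+\sum_{i\ \rm vertical}n_i,
\]
both for general $s$ and for $s=a$. Thus $F$ and $F_a$ have the same degree $d$.

After a linear change of coordinates, $y^d$ occurs in $F_a$. We repeat \ref{puiseux} with the weights $(1,1)$. Now $W=F$ up to a unit, so $F$ is Newton trivial.\qed

\section{Complement: proof of Theorem \ref{reduction}}\label{sec:poly}

We keep the notation and the hypotheses of Theorem \ref{reduction}.

\subsection{Polydiscs and their reductions}

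\begin{defn}[Polydisc, chart, volume]
A \emph{polydisc} is a set $P=\{|u|\le1,\ |v|\le1\}$, where $(u,v)$ is a coordinate system of $\K[x,y]$, called a \emph{chart} of $P$. Its \emph{volume} is $|\Jac(u,v)|^{-1}$. The ring of polynomials bounded by $1$ on $P$ is $\OO[u,v]$, and its reduction defines a complex plane $\bar P$. For $h\ne0$, we denote by $h_P$ the reduction of a multiple $ch\in\OO[u,v]\setminus\m[u,v]$, with $c\in\K$. The zero set of $h_P$ is the reduction of $P\cap\{h=0\}$. We put $C_P=\{F_P=0\}$, with its reduced structure. If $P\supset P_0$, we denote by $\Gamma_P$ the image of $\bar P_0\to\bar P$.
\end{defn}

The first assertion below is the known description of the limits of variables \cite{Fu}.

\begin{lem}\label{gamma}
If $h$ is a variable, then $h_P$ is a polynomial in a variable. If $P\supsetneq P_0$, the volume of $P$ exceeds $1$, the map $\bar P_0\to\bar P$ factors through a variable of $\bar P_0$, and $\Gamma_P$ is a point or a line.
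\end{lem}

\begin{proof}
The derivation $\Jac(h_P,\cdot)$ is the reduction of a locally nilpotent one, so Rentschler's theorem gives the first assertion.

Let $P\supsetneq P_0$, so that $u,v\in\OO[x,y]$. If $\Jac(u,v)$ were a unit, $\bar u$ and $\bar v$ would be algebraically independent. The Gauss norms of $P$ and $P_0$ would then agree, and $P=P_0$. Hence $\Jac(\bar u,\bar v)=0$. If one of $\bar u,\bar v$ is not constant, it is a polynomial in a variable, which we may take to be $x$. Then both lie in $\C[x]$. So $\Gamma_P$ is an irreducible closed curve, and it is the reduction of $P_0\cap\{y=0\}$. It is thus a component of $\{y_P=0\}$, which is a union of lines.
\end{proof}

\subsection{Parametrized discs and pieces}

A \emph{parametrized disc} in $P$ is a map $\eta:\m\to P$ given in a chart by a pair in $\OO[[z]]^2$ with nonconstant reduction. The reduction parametrizes, with some degree $e\ge1$, a formal branch at the \emph{centre} $\bar\eta(0)$.

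Suppose that the centre is the origin and that $u$ does not vanish on the branch. Then $\OO[[z]]$ is finite and free over $\OO[[u]]$. Let $g_\eta\in\OO[[u]][v]$ be the characteristic polynomial of $v\circ\eta$. Its zero set in $\m^2$ is the image of $\eta$, and its reduction is the $e$-th power of the equation of the branch.

\begin{lem}\label{meet}
Let $g\in\OO[[u]][v]$. If $\bar g$ vanishes at the centre of $\eta$ but not on its branch, then $g$ has a zero on the image of $\eta$. In particular, two parametrized discs with the same centre and different branches meet.
\end{lem}

\begin{proof}
The reduction of $g\circ\eta$ is nonzero and vanishes at $z=0$, so Weierstrass preparation gives a zero in $\m$. For the second assertion, take $g=g_{\eta'}$ after a general linear change of coordinates.
\end{proof}

Let $P\supsetneq P_0$, with chart $(u,v)$. For $h\in\OO[x,y]$, let $h_i\in\OO[t]$ be the polynomial part of $h\circ\gamma_i$. Then $|h\circ\gamma_i-h_i|<1$ on $A$. Since $\gamma_i(A)$ avoids $P_0$, the pair $(x_i,y_i)$ is not constant. So $\gamma_i$ is unbounded, and $(u_i,v_i)$ is not constant either.

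The set $\{|u_i|\le1,\ |v_i|\le1\}$ is therefore a finite disjoint union of closed discs $D$. On each of them, $(u_i,v_i)$ reduces to a nonconstant polynomial map $\bar D=\mathbb A^1\to\bar P$. One of these discs is $\{|t|\le\rho_i\}$ with $\rho_i\ge1$, and $\rho_i>1$ if and only if $\bar u_i$ and $\bar v_i$ are constant.

\begin{defn}[Pieces, central and ordinary points]
The \emph{pieces} of $P$ are these discs $D$, for all $i$, other than the unit disc. A piece $\{|t|\le\rho_i\}$ and the origin of its reduction are called \emph{central}. All other points of the lines $\bar D$ are called \emph{ordinary}.
\end{defn}

A central point maps into $\Gamma_P$, because its image is the value at $t=\infty$ of the image of $\bar\gamma_i$ in $\bar P$. The residue class of an ordinary point lies in $A$, and $\gamma_i$ restricts on it to an injective parametrized disc in $C\setminus P_0$. These discs are pairwise disjoint. They cover the points of $C\cap P$ whose reduction is not in $\Gamma_P$. Together with Lemma \ref{meet}, this gives the following.

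\begin{lem}\label{pieces}
Every irreducible component of $C_P$ other than $\Gamma_P$ is the image of $\bar D$ for some piece $D$. Ordinary points with the same image define the same branch. In particular, $C_P$ is unibranch outside $\Gamma_P$.\qed
\end{lem}

\subsection{The case where $\Gamma_P$ is a point}

\begin{prop}\label{point}
If $\Gamma_P$ is a point $p$, the irreducible components of $C_P$ are homeomorphic to $\C$, and two of them can meet only at $p$.
\end{prop}

\begin{proof}
By Lemma \ref{pieces}, it suffices to show that a component $Z$ cannot have two branches $b\ne b'$ at $p$. Suppose it does. If $\bar D$ maps onto $Z$, it maps onto the normalization of $Z$, so both branches come from points of $\bar D$. One of them, say $b$, comes from an ordinary point. Then $b'$ comes from no ordinary point, so it comes from the central point of every piece over $Z$. Hence all the points with branch $b$ are ordinary. Let $\eta_1,\dots,\eta_n$ be their parametrized discs, of degrees $e_1,\dots,e_n$. The sum $e=\sum e_j$ is the sum of the degrees of the maps $\bar D\to Z$. We may assume that $p$ is the origin and that $u$ is not constant on $Z$.

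We claim that $e$ is the multiplicity $m$ of $Z$ in $F_P$. Let $q=(c,c')$ be a general point of $Z$. As $F$ is squarefree, we can lift $c$ to $\hat c\in\OO$ so that $F(\hat c,\cdot)$ has simple roots. Exactly $m$ of these roots reduce to $c'$. On the other hand, there are $e$ ordinary points over $q$, and each of their discs contains exactly one point with $u=\hat c$. So $m=e$.

Normalize $F$ to have norm $1$ on $P$, and divide it by the monic polynomial $\prod g_{\eta_j}$. The $\eta_j$ are injective with disjoint images. So for all but finitely many $u\in\m$, this polynomial has simple roots in $v$, and $F$ vanishes at them. The remainder is therefore zero, and $F=g\prod g_{\eta_j}$ with $g\in\OO[[u]][v]$.

The reduction $\bar g$ vanishes on $b'$, and by the claim it does not vanish on $b$. By Lemma \ref{meet}, $g$ and $g_{\eta_1}$ have a common zero, which lies outside $P_0$. This is impossible, because $F$ is irreducible in the completed local ring at such a point.
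\end{proof}

\subsection{The case where $\Gamma_P$ is a line}

\begin{prop}\label{line}
If $\Gamma_P$ is a line, there are coordinates on $\bar P$ in which $\Gamma_P=\{v=0\}$ and every other component of $C_P$ meeting $\Gamma_P$ is a line $u=c$. In these coordinates, $F_P\in\C[v]$ or $F_P=v^mQ(u)$.
\end{prop}

\begin{proof}
The second assertion follows from the first. Indeed, a component disjoint from $\Gamma_P$ is an image of $\mathbb A^1$ on which $v$ has no zero, so it is a line $v=c'$. By Lemma \ref{pieces}, it cannot coexist with a component $u=c$.

For the first assertion, fix a field $\C((\pi))\subset\K$, with $\pi$ a root of $s$, over which $P$ has a chart. The polydiscs containing $P_0$ with a chart over this field have volume in $|\pi|^{-\mathbb N}$, and we argue by induction on the volume. Choose the chart so that $\Gamma_P=\{v=0\}$. We may assume that some component $Z\ne\Gamma_P$ meets $\Gamma_P$.

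\emph{Step 1: every such $Z$ is the image of a central piece.} By Lemma \ref{gamma}, each point of $\Gamma_P$ is the centre of a parametrized disc contained in $P_0$, with branch $\Gamma_P$. In the coordinates of its proof, one takes $z\mapsto(x,y)=(c+z,0)$. This disc meets no disc of an ordinary point. So by Lemma \ref{meet}, a point of a piece over $Z$ which maps into $\Gamma_P$ is central.

\emph{Step 2: we may assume that $(u,v/\pi^j)$ is a chart of $P_0$ for some $j\geq1$.} We may subtract from $v$ any element of $\pi\C[[\pi]][u]$. Do so in such a way that $v'=v/\pi^j$ lies in $\OO[x,y]$ with $j\ge1$ maximal; the Jacobian bounds $j$. Let $P'$ be the polydisc with chart $(u,v')$, and suppose that $P'\ne P_0$. Then $\Gamma_{P'}$ is a line on which $u$ is not constant.

Let $\{|t|\le\rho_i\}$ be a central piece of $P$ over $Z$. Then $\bar u_i$ is a constant $c$. On $\bar P_0$, the function $\bar v'$ is integral over $\C[\bar u]$, so $\bar v'_i$ is constant too. Hence $P'$ has a central piece $\{|t|\le\rho'_i\}$. We have $\rho_i'<\rho_i$, because $v$ does not vanish identically on $Z$. So $u_i$ reduces to $c$ on this piece, and the line $u=c$ is a component of $C_{P'}$.

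This line meets $\Gamma_{P'}$, and by induction it meets it once and transversally. So $u$ has degree one on $\Gamma_{P'}$, which is a graph $v'=Q(u)$. Then $(v-\pi^jQ(u))/\pi^{j+1}$ lies in $\OO[x,y]$, contrary to the choice of $j$.

\emph{Step 3: the components $Z$ are parallel graphs.} Write $y=v/\pi^j$, so that $(u,y)$ is a chart of $P_0$. Let $I$ be the set of indices whose central piece maps onto a component other than $\Gamma_P$. For $i\in I$ and $1<|t|\le\rho_i$, we have $|u\circ\gamma_i|\le1$ and $\gamma_i(t)\notin P_0$, hence $|y\circ\gamma_i|>1$.

An analytic function without zeros on an annulus has a dominant monomial, so $y\circ\gamma_i=c_it^{n_i}(1+h)$ with $|h|<1$. As the coefficients lie in $\OO$, we have $|c_i|=1$ and $n_i\ge1$. Also $\rho_i^{n_i}=|\pi|^{-j}$, since $v$ does not vanish on the image of the piece. An $n_i$-th root of $y\circ\gamma_i$ is an automorphism of the annulus.

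Let $N$ be a common multiple of the $n_i$. On the annulus $1<|\theta|\le|\pi|^{-j/N}$, the equation $y\circ\gamma_i(t)=\theta^N$ thus has $n_i$ analytic solutions, distinct at every point. Substituting them into $u\circ\gamma_i$, for all $i\in I$, gives functions $\varphi_1,\dots,\varphi_n$ bounded by $1$, with $F(\varphi_k,\theta^N)=0$. The $\gamma_i$ are injective with disjoint images, so $\varphi_k-\varphi_l$ has no zero for $k\ne l$. Let $c\,\theta^m$ be its dominant monomial.

The Laurent expansions of the $\varphi_k$ lie in $\C((1/\theta))[[\varpi]]$ for some root $\varpi$ of $s$. Since $\bar F$ is squarefree, $\bar F(\cdot,\theta^N)$ has simple roots. So the $\varphi_k$ remain distinct modulo $\varpi$, which means that $|c|=1$. As $|\varphi_k-\varphi_l|\le1$, it follows that $m\le0$.

Now substitute $\theta=\pi^{-j/N}\zeta$ and reduce. We get polynomials $\psi_k(\zeta)$ which differ by constants, and the components $Z$ are the images of the maps $(\psi_k(\zeta),\zeta^N)$. The set of the $\psi_k$ is stable under multiplying $\zeta$ by an $N$-th root of unity. So this operation changes $\psi_1$ by a constant, which is zero by evaluation at $\zeta=0$. Hence $\psi_1=Q(\zeta^N)$, and it remains to replace $u$ by $u-Q(v)$.
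\end{proof}

\subsection{Descent to the unit polydisc}

Call a polydisc $P$ \emph{good} if it has a chart adapted to $\delta$ in which $F_P$ has weighted degree $\delta(F)$ and a singular face. Theorem \ref{reduction} says that $P_0$ is good.

\begin{lem}\label{minimal}
Among the good polydiscs containing $P_0$, there is one of minimal volume.
\end{lem}

\begin{proof}
Write $F^+=cu^mv^n\prod_i(v^{w_1}-c_iu^{w_2})^{e_i}$ with $c_i\neq0$. If $w_1=1$, an adapted change of coordinates lets us assume $n>0$. If the product is not empty, rescale $v$ so that $|c_1|=1$. The normalized reduction of $F^+$ is then singular. For $|\lambda|$ large, the polydisc with chart $(u/\lambda^{w_1},v/\lambda^{w_2})$ is good and contains $P_0$. Let $J_0$ be the Jacobian of this chart.

The pairs in $(V_1\cap\OO[x,y])\times(V_2\cap\OO[x,y])$ whose Jacobian $J$ satisfies $|J|\ge|J_0|$ are the points of an affinoid space over a finite extension of $\C((s))$. They are the adapted charts of the polydiscs containing $P_0$ with volume at most $|J_0|^{-1}$. The coefficients $f_\alpha$ of $F$ in these charts are analytic functions without common zero. A chart is good when the reduction of the projective point $[f_\alpha]$ lies in a certain Zariski open set. This set is a finite union of sets $\{G\ne0\}$, with $G$ homogeneous over $\C$. So the good charts form a finite union of rational subdomains $\{|f_\alpha|^{\deg G}\le|G(f)|\text{ for all }\alpha\}$. By the maximum modulus principle \cite[6.2.1]{BGR}, $|J|$ attains its maximum there at a $\K$-point.
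\end{proof}

\begin{proof}[End of the proof of Theorem \ref{reduction}]
Let $P$ be as in Lemma \ref{minimal}, and suppose that $P\ne P_0$. Having a singular face, $F_P$ is not a polynomial in a variable. If $\Gamma_P$ is a line, then $F_P=v^mQ(u)$ by Proposition \ref{line}. If $\Gamma_P$ is a point, then by Proposition \ref{point} and Theorem \ref{LZ}, $F_P$ is homogeneous for positive weights in some coordinates. Either the origin of these coordinates is $\Gamma_P$, or $C_P$ is unibranch there. So one of the two following cases occurs.

\emph{Case 1: $F_P$ is homogeneous for weights in $\mathbb N^2\setminus\{0\}$ whose Euler field $\xi$ vanishes on $\Gamma_P$.} By Lemma \ref{linear}, $P$ has an adapted chart $(u,v)$ whose reduction consists of eigenvectors of $\xi$, with eigenvalues $(m,n)\in\mathbb N^2\setminus\{0\}$. An eigenvector with positive eigenvalue vanishes on $\Gamma_P$, so the corresponding coordinate has norm less than $1$ on $P_0$. For $|\lambda|<1$ close to $1$, the polydisc with chart $(u/\lambda^m,v/\lambda^n)$ therefore contains $P_0$. The rescaling multiplies all the monomials of $F_P$ by the same factor, and the other terms of $F$ remain smaller. So the reduction of $F$ is unchanged. The new polydisc is good and has smaller volume, a contradiction.

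\emph{Case 2: $C_P$ is a cuspidal curve and $\Gamma_P$ is a point other than its cusp.} Write $(p,q)=(w_1,w_2)$. By Lemma \ref{linear}, $2\le p<q$ and $F_P=c(v^p-c'u^q)^e$ in adapted coordinates. Consider the polynomials of weighted degree $pqe$ which contain $v^{pe}$ and $u^{qe}$. Call such a polynomial \emph{centred} if it contains neither $u^{qe-1}$ nor any monomial $u^iv^{pe-1}$. By \eqref{eq:adapted}, an adapted change of coordinates between two centred expressions is diagonal. Since $(v^p-c'u^q)^e$ is centred, Lemma \ref{linear} gives:
\begin{itemize}
\item[$(*)$] a centred complex polynomial with a singular face and a cuspidal zero set is homogeneous.
\end{itemize}
The coefficients of $v^{pe}$ and $u^{qe}$ in the normalized polynomial $F$ are units. So two Tschirnhaus transformations over $\OO$, first in $v$ and then in $u$, give an adapted chart of $P$ in which $F$ is centred. By $(*)$, $F_P$ is homogeneous in this chart, and its cusp is the origin.

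Suppose that $F$ is not homogeneous. Let $P_\lambda$ be the polydisc with chart $(u/\lambda^p,v/\lambda^q)$, and take $|\lambda|<1$ maximal such that $F_{P_\lambda}$ is not homogeneous. Then $F_{P_\lambda}$ is centred, with leading form $F_P$.

As $\Gamma_P$ is not the origin, $C\cap P_\lambda$ is covered by the discs $\eta$ of the ordinary points over the origin. By Weierstrass preparation, $u\circ\eta$ and $v\circ\eta$ are distinguished polynomials times units. So $\eta^{-1}(P_\lambda)$ is a finite disjoint union of closed discs, on each of which $\eta$ reduces to a nonconstant polynomial map to $\bar P_\lambda$. Their residue classes give pairwise disjoint parametrized discs in $P_\lambda$. By Lemma \ref{meet}, $C_{P_\lambda}$ is unibranch everywhere. It is thus a disjoint union of curves homeomorphic to $\C$. It is not a union of parallel lines, because $F_{P_\lambda}$ has a singular face. So it is cuspidal, which contradicts $(*)$.

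Hence $F$ is homogeneous. It is squarefree, and $C$ is unibranch at the origin of the chart, which lies outside $P_0$. So $C$ is a cuspidal curve, contrary to the hypothesis.

Both cases are impossible, so $P=P_0$.
\end{proof}

\end{document}
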